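\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}[theorem]
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{^{\mathsf T}}
\allowdisplaybreaks

\begin{document}
\title{Chebyshev's bias for products of many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study races between arithmetic progressions for integers with exactly $k$ distinct prime factors, where $k$ ranges from $(\log\log x)^{100}$ to nearly its largest possible value. The integers are counted either with Chebyshev's weight $e^{-n/x}$, or by averaging the usual counting function over a very short window around $x$. Assuming only the Extended Riemann Hypothesis, we prove an asymptotic formula valid for every large $x$. In this range the bias dominates the oscillation coming from the zeros. Its direction has period four in $k$, and its phase is a weighted race among the primes themselves. We deduce, with no linear independence hypothesis, that for products of $\lfloor c\log x/\log\log x\rfloor$ distinct primes every ordering of classes which are distinct modulo squares has a positive logarithmic density. We also give two results for unweighted counts, including a race which has no logarithmic density.
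\end{abstract}

\section{Introduction and statement of results}

Fix a modulus $q\geq 3$. Write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$, counted without and with multiplicity. For $(a,q)=1$ put
\begin{align*}
\pi_k(x;q,a)&=|\{n\leq x:\ \omega(n)=k,\ n\equiv a \bmod q\}|,\\
\pi^*_k(x;q,a)&=|\{n\leq x:\ \omega(n)=\Omega(n)=k,\ n\equiv a \bmod q\}|,
\end{align*}
so that $\pi_k^*$ counts products of $k$ distinct primes.

Chebyshev \cite{Che} expressed the apparent excess of primes in the class $3 \bmod 4$ by asserting that $\sum_{p>2}(-1)^{(p+1)/2}e^{-p/x}\to\infty$. Hardy and Littlewood \cite{HL} and Landau \cite{Lan} showed that this is equivalent to the Riemann Hypothesis for the non-principal $L$-function modulo $4$. The modern theory of such races rests on two assumptions:

1) ${\rm ERH}_q$, the Riemann Hypothesis for all Dirichlet $L$-functions modulo $q$, including the principal one;

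2) ${\rm LI}_q$, the linear independence over $\mathbb Q$ of the non-negative ordinates of their non-trivial zeros.

Under both, Rubinstein and Sarnak \cite{RS} proved that each ordering in a prime number race holds on a set of positive logarithmic density. Ford and Sneed \cite{FS} treated two-way races for products of two primes, and Meng \cite{Meng} treated every fixed $k$. Meng proved Hudson's conjecture that the bias for $\Omega(n)=k$ alternates with the parity of $k$. He also showed that for $\omega(n)=k$ it always favors the quadratic residues, and that both biases fade as $k$ grows. For polynomials of degree $n$ over a finite field, Devin and Meng \cite{DM} allowed $k=o(\sqrt{\log n})$. Porritt \cite{Por} allowed $k$ up to a constant multiple of $\log n$ in the case of $\Omega$, and found that the alternating bias eventually dominates.

The two assumptions now have very different standing. A proof of the first, based on a construction of Alp\"oge, has recently been announced (see \cite{Liu}); we keep it as an explicit hypothesis. The second seems far out of reach. It has been weakened by Martin and Ng \cite{MN} and by Devin \cite{Dev}. Results which need no independence include Kaczorowski's theorem on the class $1 \bmod q$ \cite{Kac}, Gorodetsky's bias for sums of two squares \cite{Gor}, and the bias for primes weighted by $p^{-1/2}$ \cite{Hay,She}.

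In this paper we let $k$ grow with $x$ and assume ${\rm ERH}_q$ alone. The zeros may be multiple or linearly dependent, and they may lie at $s=\frac12$. Fix $0<\epsilon<1$, put $\LL=\log\log x$, and suppose that
\begin{equation}\label{range}
\LL^{100}\leq k\leq (1-\epsilon)\frac{\log x}{\LL}.
\end{equation}
Since $\max_{n\leq x}\omega(n)\sim \log x/\LL$, this covers all but a proportion $\epsilon+o(1)$ of the possible values of $k$.

We count $n$ with a weight $w(n/x)$, where $w$ is one of the two functions
\begin{equation}\label{weights}
w(u)=e^{-u},\qquad w(u)=\frac1{\sqrt{2\pi}}\int_{(\log u)/h}^{\infty}e^{-y^2/2}\,dy\quad\text{with } \exp(-k^{1/5})\leq h\leq 1 .
\end{equation}
Denote the weighted counts by $\pi_k(x;q,a;w)$ and $\pi_k^*(x;q,a;w)$. The first weight is Chebyshev's. With the second, $\pi_k(x;q,a;w)$ is the mean of the ordinary count $\pi_k(xe^{hy};q,a)$ over a standard Gaussian $y$, and the width $h$ may be smaller than any fixed power of $1/\log x$. Let
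\[
S_k(x,\chi)=\sum_{\omega(n)=k}\mu^2(n)\chi(n)w(n/x),\qquad \widetilde S_k(x,\chi)=\sum_{\omega(n)=k}\chi(n)w(n/x).
\]
Then
\begin{equation}\label{orth}
\pi_k^*(x;q,a;w)=\frac1{\phi(q)}\sum_{\chi \bmod q}\overline\chi(a)S_k(x,\chi),
\end{equation}
and the same relation holds between $\pi_k$ and $\widetilde S_k$.

Sums and products over $p$ will run over the primes not dividing $q$, in increasing order. For $Z>0$ and $\sigma>\frac12$ write
\[
r_p=(Z/p)^\sigma,\qquad P_p=\frac{r_p^2}{1+r_p^2},\qquad \kappa_p=\frac{r_p}{1+r_p^2}.
\]
We choose $Z$ and $\sigma$ to be the unique solution (Lemma \ref{lem-saddle}) of
\begin{equation}\label{saddle}
\sum_pP_p=k,\qquad \sum_pP_p\log p=\log x .
\end{equation}
Put $v=Z^\sigma$, $\eta=2\sigma-1$, $u_n=\eta\log(n/Z)$ and $\mathbf e_n=(1,-u_n)\tr$. For $\beta\in\mathbb R^2$ define
\[
M=\frac{x^\sigma}{v^k}\prod_p(1+r_p^2)^{1/2},\qquad H=\sum_p\kappa_p^2\,\mathbf e_p\mathbf e_p\tr,\qquad
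A(\beta)=\frac{\eta W(\sigma)M}{2\pi\sqrt{\det H}}\exp\Big(\frac14\beta\tr H^{-1}\beta\Big),
\]
where $W$ is the Mellin transform of $w$. For a real character $\chi\neq\chi_0$, let
\[
B_\chi=\sum_p\chi(p)\arctan r_p,\qquad \beta_\chi=\sum_p\chi(p)\kappa_p\mathbf e_p,\qquad A_\chi=A(\beta_\chi),
\]
\[
\widetilde B_\chi=B_\chi+\frac kv,\qquad \widetilde\beta_\chi=\beta_\chi-\frac kv\,\mathbf e_1,\qquad \widetilde A_\chi=L(\sigma,\chi)e^{-k/(2v^2)}A(\widetilde\beta_\chi).
\]
Under ${\rm ERH}_q$ these series converge, and $A_\chi$ and $\widetilde A_\chi$ are positive. Implied constants may depend on $q$ and $\epsilon$, and $x$ is always large.

\begin{theorem}\label{thm-main}
Assume ${\rm ERH}_q$. Let $k$ satisfy \eqref{range}, let $w$ be as in \eqref{weights}, and let $j\in\{0,1,2,3\}$. If $\chi\neq\chi_0$ is real, then
\begin{align*}
S_{k+j}(x,\chi)&=\frac{A_\chi}{v^j}\Big\{\cos\Big(B_\chi-\frac{(k+j)\pi}2\Big)+O(k^{-1/5})\Big\},\\
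\widetilde S_{k+j}(x,\chi)&=\frac{\widetilde A_\chi}{v^j}\Big\{\cos\Big(\widetilde B_\chi-\frac{(k+j)\pi}2\Big)+O(k^{-1/5})\Big\}.
\end{align*}
If $\chi$ is not real, both sums are $O(M\exp(-k^{3/4}))$. Moreover,
\[
A_\chi,\ \widetilde A_\chi\geq M(\log x)^{-O(1)},\qquad v\ll\sqrt k,\qquad M^2\geq \sum_{(a,q)=1}\pi_k^*(x;q,a)\geq1 .
\]
\end{theorem}

There is no exceptional set of $x$ in this theorem, and no sum over zeros. The phase $B_\chi$ is itself a prime number race: its weight is close to $\frac\pi2$ for primes well below $Z$ and decays beyond $Z$. Inserting the theorem into \eqref{orth} gives the following.

\begin{coro}\label{cor-four}
Assume ${\rm ERH}_q$, and suppose that $q$ has a primitive root, with quadratic character $\chi$. Let $a$ be a quadratic non-residue and $b$ a quadratic residue. Then, for $k$, $w$ and $j$ as above,
\[
\pi^*_{k+j}(x;q,b;w)-\pi^*_{k+j}(x;q,a;w)=\frac{2A_\chi}{\phi(q)v^j}\Big\{\cos\Big(B_\chi-\frac{(k+j)\pi}2\Big)+O(k^{-1/5})\Big\}.
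\]
The same holds for $\pi_{k+j}$, with $\widetilde A_\chi$ and $\widetilde B_\chi$. In particular, for every large $x$, each of $a$ and $b$ leads by at least $M(\log x)^{-O(1)}$ at one of $k,k+1,k+2,k+3$.
\end{coro}

Thus, unless the cosine is very small, adding two prime factors reverses the race. Neither of the patterns known for fixed $k$ persists.

The phases of different characters turn out to be independent, whatever linear relations the zeros may satisfy. This gives a theorem of Rubinstein--Sarnak type without ${\rm LI}_q$. Let $m_\chi$ be the order of vanishing of $L(s,\chi)$ at $s=\frac12$.

\begin{theorem}\label{thm-density}
Assume ${\rm ERH}_q$. Fix $0<c<1$, put $k=\lfloor c\log x/\log\log x\rfloor$, and let $w$ be as in \eqref{weights}. Let $a_1,\dots,a_r$ be reduced classes such that no quotient $a_i/a_j$ with $i\neq j$ is a square modulo $q$. Then the set of $x$ for which
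\[
\pi_k^*(x;q,a_1;w)>\pi_k^*(x;q,a_2;w)>\cdots>\pi_k^*(x;q,a_r;w)
\]
has a logarithmic density, and this density is positive. It equals $\mathbb P(X_{a_1}>\cdots>X_{a_r})$, where
\[
X_a=\sum_{\chi\neq\chi_0\ {\rm real}}\chi(a)\,e^{(2m_\chi+1)^2d}\cos\theta_\chi ,
\]
the $\theta_\chi$ are independent and uniform on $[0,2\pi]$, and $d\geq0$ depends only on $c$.
\end{theorem}

For $q=8$, $12$ and $24$ this applies to all $\phi(q)!$ orderings. If every $m_\chi$ is $0$, the densities depend neither on $c$ nor on the zeros.

Our last two theorems concern unweighted counts.

\begin{theorem}\label{thm-sign}
Assume ${\rm ERH}_q$, and let $q,a,b$ be as in Corollary \ref{cor-four}. For every large $k$, each of the functions $\pi_k(x;q,a)-\pi_k(x;q,b)$ and $\pi^*_k(x;q,a)-\pi^*_k(x;q,b)$ changes sign $\gg\sqrt k$ times in the range $k^{2k}\leq x\leq k^{3k}$.
\end{theorem}

The period four can also be seen on a set of positive density. Let $\mathcal A$ be the set of $n$ with $\omega(n)\equiv0$ or $1 \bmod 4$.

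\begin{theorem}\label{thm-none}
Let $q=3$ or $4$, let $\chi$ be the non-principal character, and assume ${\rm ERH}_q$. There are constants $C>0$ and $\vartheta$ such that, outside a set of $x$ of logarithmic density zero,
\[
\sum_{\substack{n\leq x\\ n\in\mathcal A}}\chi(n)=C\sqrt{\frac{x}{\log x}}\,\Big\{\cos\Big(\frac12\log\log x+\vartheta\Big)+O\big((\log x)^{-1/4}\big)\Big\}.
\]
Hence the set of $x$ at which a given class leads the race in $\mathcal A$ has no logarithmic density. Its upper and lower logarithmic densities are $(1+e^{-2\pi})^{-1}=0.9981\ldots$ and $(1+e^{2\pi})^{-1}=0.0018\ldots$.
\end{theorem}

\noindent\textbf{Remark 1.} Our results fall short of removing ${\rm LI}_q$ from the races with fixed $k$. Theorems \ref{thm-main} and \ref{thm-density} also need the smoothing. With a sharp cutoff, our argument would require cancellation in $\sum_{p\asymp Z}\chi(p)p^{-it}$ when $\log|t|$ exceeds $\sqrt Z$, which ${\rm ERH}_q$ is not known to give. We do not treat the condition $\Omega(n)=k$, and when $a/b$ is a square we obtain only an upper bound.

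\medskip
\noindent\textbf{Remark 2.} The saddle point method in two variables was introduced for the count of integers with $\omega(n)=k$ by Hildebrand and Tenenbaum \cite{HT}. The equations \eqref{saddle} are the squarefree form of theirs, in the variables $v^2$ and $2\sigma$. That the singularity at $s=\frac12$ can outweigh all the zeros was seen in \cite{Por} and \cite{Gor}, and Theorem \ref{thm-none} is in the spirit of the latter. Those papers, like \cite{Meng}, pass around the zeros with Hankel contours. In proving Theorem \ref{thm-main} we stay to the right of the critical line.

\section{The Dirichlet series and the origin of the period four}

\subsection{Formulas for the Dirichlet series}
For $\chi\neq\chi_0$ and $\Re(s)>1$, define
\begin{align*}
F(s,z)&=\prod_p\Big(1+\frac{z\chi(p)}{p^s}\Big)=\sum_{k\geq0}F_k(s)z^k,\\
\widetilde F(s,z)&=\prod_p\Big(1+\frac{z\chi(p)}{p^s-\chi(p)}\Big)=\sum_{k\geq0}\widetilde F_k(s)z^k .
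\end{align*}
Then $F_k$ and $\widetilde F_k$ are the Dirichlet series attached to $S_k$ and $\widetilde S_k$. A comparison of Euler factors gives
\begin{equation}\label{shift}
\widetilde F(s,1+z)=L(s,\chi)F(s,z).
\end{equation}
Under ${\rm ERH}_q$ the series $\mathcal P(s)=\sum_p\chi(p)p^{-s}$ converges for $\Re(s)>\frac12$. Hence both products converge locally uniformly for $\Re(s)>\frac12$ and $z\in\mathbb C$, and define holomorphic functions there.

\subsection{Origin of the period four}
The following heuristic is similar to Hudson's combinatorial explanation of the bias \cite{Hud} (see \cite[Section 2]{Meng}). Take $N_+$ primes with $\chi(p)=1$ and $N_-$ primes with $\chi(p)=-1$. The sum of $\chi$ over all products of $k$ of them is the coefficient of $z^k$ in
\[
(1+z)^{N_+}(1-z)^{N_-}=(1-z^2)^{(N_++N_-)/2}\Big(\frac{1+z}{1-z}\Big)^{(N_+-N_-)/2}.
\]
When $N_+$ and $N_-$ are close, the first factor on the right controls the size. On a circle $|z|=r$ it is largest at $z=\pm ir$, and there the second factor has modulus $1$. So the coefficient should have the sign of $\cos((N_+-N_-)\arctan r-k\pi/2)$. Theorem \ref{thm-main} has this shape, with $r$ depending on $p$ because of the constraint on the size of $n$.

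\section{The saddle point and the contour integral}

From now on we assume ${\rm ERH}_q$. In Sections 3--6 we also assume \eqref{range}, so that $\LL\leq k^{1/100}$.

\begin{lem}\label{lem-saddle}
For real $k$ satisfying \eqref{range}, the equations \eqref{saddle} have a unique solution. It satisfies
\begin{equation}\label{sizes}
\frac k\LL\ll Z\ll k,\qquad \frac1{\log x}\ll\eta\ll\frac1\LL,\qquad v\asymp\sqrt Z,\qquad \sum_pP_p(1+|u_p|)^3\ll k .
\end{equation}
\end{lem}

\begin{proof}
The equations say that $(2\sigma\log Z,2\sigma)$ is a critical point of the strictly convex function
\[
(\alpha_1,\alpha_2)\mapsto\sum_p\log(1+e^{\alpha_1}p^{-\alpha_2})-k\alpha_1+\alpha_2\log x .
\]
This gives uniqueness.

We have $P_p=(1+(p/Z)^{1+\eta})^{-1}$. Let $0<\eta\leq1$ and $Z\geq Z_1$, where $Z_1$ is a large constant. Splitting the primes above $Z$ into the intervals $(Ze^l,Ze^{l+1}]$, we get
\begin{equation}\label{cheb}
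\sum_pP_p\asymp Z\sum_{l\geq0}\frac{e^{-l\eta}}{\log Z+l},\qquad \sum_pP_p\log p\asymp\frac Z\eta,\qquad \sum_{p>Z}P_p(1+u_p)^3\ll\sum_pP_p .
\end{equation}
For the last bound, use $(1+l\eta)^3e^{-l\eta}\ll e^{-l\eta/2}$ and group the values of $l$ in pairs. That bound implies
\begin{equation}\label{mean}
\sum_pP_p\log p\leq\big(\log Z+O(1/\eta)\big)\sum_pP_p .
\end{equation}

The first equation in \eqref{saddle} determines $Z$ as a continuous function of $\eta$. At $\eta=1$ we have $k\asymp Z/\log Z$, so \eqref{mean} gives $\sum P_p\log p\leq(1+o(1))k\LL<\log x$. As $\eta\to0$, we have $Z\to0$ and each $P_p\to0$, so $\sum P_p\log p\to\infty$. Hence there is a solution with $0<\eta<1$.

Suppose this solution had $Z<Z_1$. Then $P_p\asymp(Z/p)^{1+\eta}$, whence $k\ll\log(2/\eta)$ and $k/\log x\asymp\eta\log(2/\eta)$. These give $k\ll\LL$, which is false. So \eqref{cheb} applies, and $Z\asymp\eta\log x$. In particular $\eta\gg1/\log x$ and $\log Z\leq\LL+O(1)$. Now \eqref{mean} and \eqref{range} give $\eta\ll k/\log x\ll1/\LL$. It follows that $Z\ll k$, $\eta\log Z\ll1$ and $v\asymp\sqrt Z$. The first estimate in \eqref{cheb} gives $k\ll Z\log(2/\eta)\ll Z\LL$. Finally, $|u_p|\ll1$ for $p\leq Z$, so the last claim follows from \eqref{cheb}.
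\end{proof}

The next lemma contains all that Theorem \ref{thm-main} uses about the zeros.

\begin{lem}\label{lem-erh}
{\rm(a)} Let $\psi$ be a character modulo $q$, and let $\delta_\psi$ be $1$ if $\psi=\chi_0$ and $0$ otherwise. For $y\geq2$ and real $t$,
\[
\sum_{p\leq y}\psi(p)p^{-it}\log p=\delta_\psi\frac{y^{1-it}}{1-it}+O\big(\sqrt y\,\log^2y\,\log(y+|t|)\big).
\]

{\rm(b)} If $\chi\neq\chi_0$ and $\Re(s)\geq\frac12+\frac\eta4$, then $\log L(s,\chi)$ and $\mathcal P(s)$ are $O(\LL\log(|\Im(s)|+2))$.

{\rm(c)} If $\chi\neq\chi_0$ and $|f(y)|+y|f'(y)|\ll\min((Z/y)^{1/2},(Z/y)^{3/2})$ for $y\geq2$, then
\[
\sum_p\chi(p)p^{-it}f(p)\ll\sqrt Z\,\LL^2\big(\LL+\log(|t|+2)\big).
\]
\end{lem}

\begin{proof}
For $\frac12<\Re(s)\leq3$ we have the standard formula (see \cite[Chapter 12]{MV})
\begin{equation}\label{logder}
\frac{L'}L(s,\psi)=-\frac{\delta_\psi}{s-1}+\sum_{|\gamma-\Im(s)|\leq1}\frac1{s-\rho}+O\big(\log(|\Im(s)|+2)\big),
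\end{equation}
where the sum over the zeros $\rho=\frac12+i\gamma$ has $O(\log(|\Im(s)|+2))$ terms. For (a), apply Perron's formula to $-\frac{L'}{L}(s+it,\psi)$, truncated at a height in $[y,y+3]$ which differs from $|t|$ by at least $1$. Move the contour to $\Re(s)=\frac12+\frac1{4\log y}$ and use \eqref{logder}. Prime powers contribute $O(\sqrt y)$.

For (b), integrate \eqref{logder} horizontally from $\Re(s)=2$, and note that $\sum_pp^{-1-\eta/2}\ll\log(1/\eta)\ll\LL$. Part (c) follows from (a) by partial summation, since $\log Z\ll\LL$.
\end{proof}

The Mellin transforms of the weights \eqref{weights} are $W(s)=\Gamma(s)$ and $W(s)=e^{h^2s^2/2}/s$. Put $h=1$ in the first case. Then in both cases
\begin{equation}\label{W}
W(s)\ll e^{-h|\Im(s)|}\quad(\tfrac12\leq\Re(s)\leq2),\qquad W(\sigma)\asymp1,\qquad W'(\sigma+it)\ll1\quad(|t|\leq1).
\end{equation}

For $\xi=(\theta,\tau)\tr$ put
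\[
t=\eta\tau,\qquad s=\sigma+it,\qquad z=iZ^se^{i\theta},\qquad \varphi_n=\xi\cdot\mathbf e_n=\theta-t\log(n/Z).
\]
Then $z\chi(p)p^{-s}=i\chi(p)r_pe^{i\varphi_p}$, and $|z|=v$ when $\xi$ is real. Define
\[
I(\xi)=F(s,z)\,x^sz^{-k-j},\qquad \widetilde I(\xi)=I(\xi)\,L(s,\chi)\,(1+1/z)^{-k-j-1},\qquad T=\exp(k^{1/4}).
\]

\begin{lem}\label{lem-contour}
For $\chi\neq\chi_0$,
\[
S_{k+j}(x,\chi)=\frac\eta{4\pi^2}\int_{-T/\eta}^{T/\eta}\int_{-\pi/2}^{3\pi/2}I(\xi)W(s)\,d\theta\,d\tau+O\big(e^{-\sqrt T}\big).
\]
The same holds with $\widetilde S_{k+j}$ and $\widetilde I$.
\end{lem}

\begin{proof}
For every complex $y$ we have $\log|1+y|\leq\Re(y)+\frac12|y|^2$. So Lemma \ref{lem-erh}(b) shows that $F(s,z)$ and $L(s,\chi)F(s,z)$ are at most $(|\Im(s)|+2)^{O(\LL)}$ in modulus when $\Re(s)\geq\sigma$ and $|z|\leq2$. By Cauchy's formula on the unit circle and \eqref{shift}, the same bound holds for $F_{k+j}(s)$ and $\widetilde F_{k+j}(s)$. We may therefore move the line of integration in Mellin's inversion formula and write
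\[
S_{k+j}(x,\chi)=\frac1{2\pi}\int_{-\infty}^\infty F_{k+j}(\sigma+it)x^{\sigma+it}W(\sigma+it)\,dt .
\]
For $|t|>T$ we have $h|t|\geq|t|^{3/4}$, while $\log x+\LL\log|t|\ll|t|^{1/2}$. So this range contributes $O(e^{-\sqrt T})$. For $|t|\leq T$, express $F_{k+j}(s)$ by Cauchy's formula on $|z|=v$. In the second case, \eqref{shift} gives
\[
\widetilde F_{k+j}(s)=\frac1{2\pi i}\oint_{|z|=v}\frac{L(s,\chi)F(s,z)}{(1+z)^{k+j+1}}\,dz ,
\]
and the argument is the same.
\end{proof}

\section{Proof of the main theorem}

We deduce Theorem \ref{thm-main} from two lemmas, which are proved in Sections \ref{sec-bias} and \ref{sec-error}. The first describes the integrand near $\xi=0$.

\begin{lem}\label{lem-local}
Let $\chi\neq\chi_0$ be real. Then $\beta_\chi,\widetilde\beta_\chi\ll\sqrt Z\LL^3$. For real $\xi$ with $|\xi|\leq k^{-1/20}$,
\begin{align*}
I(\xi)&=Mv^{-j}i^{-k-j}\exp\big(iB_\chi-\xi\tr H\xi-\beta_\chi\cdot\xi+O(E)\big),\\
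\widetilde I(\xi)&=L(\sigma,\chi)e^{-k/(2v^2)}Mv^{-j}i^{-k-j}\exp\big(i\widetilde B_\chi-\xi\tr H\xi-\widetilde\beta_\chi\cdot\xi+O(E)\big),
\end{align*}
where $E=k|\xi|^3+\sqrt Z\LL^3|\xi|^2+\LL|\xi|+k^{-2/5}$.
\end{lem}

The second gives the decay. For real $\chi$, let $\|\xi\|$ be the minimum of $1$ and the distance from $\xi$ to $\pi\mathbb Z\times\{0\}$. For non-real $\chi$, put $\|\xi\|=1$.

\begin{lem}\label{lem-decay}
We have $\xi\tr H\xi\gg Z|\xi|^2$ for all real $\xi$. If $\chi\neq\chi_0$, $|t|\leq T$ and $\|\xi\|\geq k^{-1/20}$, then
\[
|I(\xi)|+|\widetilde I(\xi)|\ll M\exp(-k^{4/5}).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Expand the product in
\[
M^2=x^{2\sigma}v^{-2k}\prod_p(1+v^2p^{-2\sigma}).
\]
Each squarefree $n\leq x$ with $k$ prime factors and $(n,q)=1$ contributes $(x/n)^{2\sigma}\geq1$. Such $n$ exist by \eqref{range}. This proves the claim about $M$. By \eqref{sizes} we have $v\ll\sqrt k$, $\det H\ll k^2$ and $k/v^2\ll\LL$. Also $\log L(\sigma,\chi)\ll\LL$. Hence $A_\chi,\widetilde A_\chi\geq M(\log x)^{-O(1)}$.

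By \eqref{W} we have $\int|W(\sigma+it)|\,dt\ll\exp(k^{1/5})$. So by Lemma \ref{lem-decay}, the region $\|\xi\|\geq k^{-1/20}$ contributes $O(M\exp(-k^{3/4}))$ to the integral in Lemma \ref{lem-contour}. This settles the case of non-real $\chi$.

Let $\chi$ be real. There remain two discs of radius $k^{-1/20}$, centered at $(0,0)$ and $(\pi,0)$. The map $(\theta,\tau)\mapsto(\pi-\theta,-\tau)$ exchanges them and conjugates both $s$ and $z$. Their contributions are therefore complex conjugates, and it suffices to treat the first.

For $k^{-2/5}\leq|\xi|\leq k^{-1/20}$, we have $|\beta_\chi\cdot\xi|+E=o(Z|\xi|^2)$ and $Z|\xi|^2\gg k^{19/100}$. So this annulus contributes $O(Mv^{-j}\exp(-k^{1/6}))$. Since $\log x\leq\exp(k^{1/100})$, this and the earlier errors are $O(A_\chi v^{-j}k^{-1/5})$.

For $|\xi|\leq k^{-2/5}$, we have $E\ll k^{-1/5}$ and $W(s)=W(\sigma)(1+O(k^{-2/5}))$. The Gaussian in Lemma \ref{lem-local} is real and positive, so these relative errors are preserved on integration. Its total mass is
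\[
\int_{\mathbb R^2}\exp(-\xi\tr H\xi-\beta_\chi\cdot\xi)\,d\xi=\frac\pi{\sqrt{\det H}}\exp\Big(\frac14\beta_\chi\tr H^{-1}\beta_\chi\Big).
\]
Its center $-\frac12H^{-1}\beta_\chi$ has length $O(\LL^3/\sqrt Z)=o(k^{-2/5})$. So the proportion of the mass outside the disc $|\xi|\leq k^{-2/5}$ is $O(\exp(-k^{1/6}))$. The first disc thus contributes
\[
\frac{A_\chi}{2v^j}\,e^{i(B_\chi-(k+j)\pi/2)}\big(1+O(k^{-1/5})\big).
\]
Adding the conjugate gives the formula for $S_{k+j}$. The same argument with $\widetilde I$ gives the formula for $\widetilde S_{k+j}$.
\end{proof}

\section{The bias terms}\label{sec-bias}

This section contains the proof of Lemma \ref{lem-local}.

\subsection{Squarefree integers}
At first let $\xi$ be complex with $|\xi|\leq c_0$, where $c_0$ is a small constant. Put
\[
Y(y)=e^{i\theta}(Z/y)^s,\qquad Y_p=Y(p)=r_pe^{i\varphi_p}.
\]
We have $\Re(s)\geq\frac12+\frac\eta4$, and $Y(y)\ll(Z/y)^{1/2}$ for $y\geq2$ because $\eta\log Z\ll1$. If $|Y(y)|\geq\frac12$ then $y\ll Z$, so $\eta|\log(y/Z)|\ll1$ and $|\arg Y(y)|\leq\frac12$. Thus $Y=Y(y)$ stays away from the cuts $\pm i[1,\infty)$, and $|1+Y^2|\gg1+|Y|^2$. Since $\chi(p)=\pm1$, we have, with principal branches,
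\begin{equation}\label{factor}
1+i\chi(p)Y_p=\exp\Big(\frac12\log(1+Y_p^2)+i\chi(p)\arctan Y_p\Big).
\end{equation}

Consider the holomorphic function
\[
B(\xi)=\sum_p\chi(p)\arctan Y_p=e^{i\theta}Z^s\mathcal P(s)+\sum_p\chi(p)(\arctan Y_p-Y_p).
\]
By parts (b) and (c) of Lemma \ref{lem-erh}, $B(\xi)\ll\sqrt Z\LL^3$ for $|\xi|\leq c_0$. Its value at $0$ is $B_\chi$ and its gradient there is $i\beta_\chi$. Cauchy's estimates give $\beta_\chi\ll\sqrt Z\LL^3$ and, for $|\xi|\leq c_0/2$,
\begin{equation}\label{odd}
iB(\xi)=iB_\chi-\beta_\chi\cdot\xi+O(\sqrt Z\LL^3|\xi|^2).
\end{equation}

Now let $\xi$ be real. Taylor's formula in $\varphi_p$ gives
\[
\frac12\log(1+Y_p^2)=\frac12\log(1+r_p^2)+iP_p\varphi_p-\kappa_p^2\varphi_p^2+O(\kappa_p^2|\varphi_p|^3),
\]
since the third derivative is $-4iY^2(1-Y^2)/(1+Y^2)^3$. We sum over $p$. By \eqref{saddle},
\[
\sum_pP_p\varphi_p=k(\theta+t\log Z)-t\log x .
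\]
The quadratic terms add up to $-\xi\tr H\xi$. The errors add up to $O(k|\xi|^3)$, by \eqref{sizes} and $\kappa_p^2\leq P_p$. On the other hand,
\[
x^sz^{-k-j}=x^\sigma(iv)^{-k-j}\exp\big(it\log x-ik(\theta+t\log Z)+O(|\xi|)\big).
\]
The linear terms cancel. Together with \eqref{factor} and \eqref{odd}, this gives the formula for $I(\xi)$.

\subsection{Integers with $\omega(n)=k$}
We have $z=ive^{i\varphi_1}$, where $\varphi_1=\xi\cdot\mathbf e_1\ll|\xi|$. By \eqref{sizes}, $k/v\ll\sqrt Z\LL$, $k/v^2\ll\LL$ and $1/v+k/v^3\ll k^{-2/5}$. Hence
\begin{align*}
-(k+j+1)\log(1+1/z)&=\frac{ik}ve^{-i\varphi_1}-\frac k{2v^2}e^{-2i\varphi_1}+O(k^{-2/5})\\
&=\frac{ik}v+\frac kv\,\mathbf e_1\cdot\xi-\frac k{2v^2}+O(E).
\end{align*}
Lemma \ref{lem-erh}(b) and Cauchy's estimates on the disc $|s-\sigma|\leq\eta/4$ give
\[
\log L(s,\chi)=\log L(\sigma,\chi)+O(\LL|\xi|).
\]
The formula for $\widetilde I(\xi)$ and the bound for $\widetilde\beta_\chi$ follow. This proves Lemma \ref{lem-local}. \qed

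\section{The error terms}\label{sec-error}

Here we prove Lemma \ref{lem-decay}. For real $\xi$ with $|t|\leq T$, put
\[
D(\xi)=\sum_p\kappa_p^2\big(\Re(i\chi(p)e^{i\varphi_p})\big)^2=\frac12\sum_p\kappa_p^2\big(1-\Re(\chi^2(p)e^{2i\varphi_p})\big).
\]

\subsection{A lower bound for $D(\xi)$}
All terms are non-negative, and we keep those with $1<u_p\leq2$. For these, $\kappa_p^2\gg Z/p$ and $\eta\log p\ll1$. Therefore
\[
D(\xi)\gg Z\sum_{1<u_p\leq2}\frac{\eta\log p}p\big(1-\Re(\chi^2(p)e^{2i\varphi_p})\big).
\]
Since $e^{2i\varphi_p}=e^{2i\theta}(Z/p)^{2it}$, we can evaluate this sum by partial summation from Lemma \ref{lem-erh}(a). All the primes exceed $Z$, so the error is $O(Z^{-1/2}\LL^2k^{1/4})=O(k^{-1/5})$. The main term is $1$ if $\chi$ is not real. If $\chi$ is real, it is
\[
2\int_1^2\sin^2(\theta-\tau u)\,du\gg\|\xi\|^2 .
\]
This inequality holds near $\pi\mathbb Z\times\{0\}$ by Taylor's formula, for $|\tau|\geq2$ by direct integration, and elsewhere by periodicity and compactness. We conclude that
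\begin{equation}\label{D}
D(\xi)\gg Z\|\xi\|^2\qquad\text{if }\|\xi\|\geq k^{-1/20}.
\end{equation}
Taking $\chi$ real and $|\xi|=k^{-1/20}$, we get
\[
\xi\tr H\xi=\sum_p\kappa_p^2\varphi_p^2\geq D(\xi)\gg Z|\xi|^2 .
\]
By homogeneity, this proves the first assertion of Lemma \ref{lem-decay}.

\subsection{An upper bound for the Euler product}
For complex $y$ we have
\[
|1+y|^2=(1+|y|^2)(1+\lambda),\qquad \lambda=\frac{2\Re(y)}{1+|y|^2}\in[-1,1].
\]
On this interval $1+\lambda\leq\exp(\lambda-\lambda^2/4)$. Take $y=i\chi(p)r_pe^{i\varphi_p}$ and multiply over $p$. This gives
\begin{equation}\label{major}
|I(\xi)|\leq Mv^{-j}\exp\Big(\Big|\sum_p\chi(p)\kappa_pp^{-it}\Big|-\frac12D(\xi)\Big).
\end{equation}
Now $\kappa_p=vp^{-\sigma}-r_pP_p$. So parts (b) and (c) of Lemma \ref{lem-erh} show that
\[
\sum_p\chi(p)\kappa_pp^{-it}\ll\sqrt Z\LL^2k^{1/4}\ll k^{77/100}.
\]
If $\|\xi\|\geq k^{-1/20}$, then \eqref{D} gives $D(\xi)\gg k^{89/100}$. Finally,
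\[
|L(s,\chi)(1+1/z)^{-k-j-1}|\leq\exp\big(O(\LL k^{1/4}+k/v)\big)\leq\exp(k^{3/5}).
\]
Inserting these bounds into \eqref{major} completes the proof of Lemma \ref{lem-decay}. \qed

\section{Logarithmic densities and sign changes}

In this section we prove Theorems \ref{thm-density} and \ref{thm-sign}. For this we need to know how the phases move with $x$.

\subsection{The phases in local coordinates}
Let $Z_0\to\infty$ along a sequence, and put $y_0=\log Z_0$. Passing to a subsequence, we may suppose that $Z_0^{i\gamma}$ tends to a limit $\varepsilon_\gamma$ for every ordinate $\gamma$ of every $L$-function modulo $q$. We use coordinates $(y,\nu)\in\mathbb R\times(0,\infty)$ defined by
\[
Z=Z_0e^y,\qquad \eta=\nu/y_0 ,
\]
and regard $P_p$, $H$, $B_\chi$ and $\beta_\chi$ as functions of $(y,\nu)$. Put
\[
J(\nu)=\int_0^\infty\frac{e^{-\nu u}}{1+u}\,du,\qquad E_\chi(y)=-\sum_{\gamma\neq0}\frac{\pi\varepsilon_\gamma e^{\rho y}}{2\rho\cos\pi\rho},
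\]
where $\rho=\frac12+i\gamma$ runs over the zeros of $L(s,\chi)$ with multiplicity. Since $|\cos\pi\rho|=|\sinh\pi\gamma|$, the function $E_\chi$ is real analytic.

\begin{lem}\label{lem-limit}
For real $\chi\neq\chi_0$ we can write $B_\chi=(2m_\chi+1)B^{(0)}+B^{(1)}_\chi$, with $B^{(0)}$ independent of $\chi$, so that the following limits hold locally uniformly, together with their first derivatives:
\begin{gather}
\frac1{Z_0}\sum_pP_p\to e^yJ(\nu),\qquad \frac1{Z_0y_0}\sum_pP_p\log p\to\frac{e^y}\nu,\label{limG}\\
\frac{B^{(0)}}{\sqrt{Z_0}}\to-\frac12e^{y/2}J(\nu/2),\qquad \frac{y_0B^{(1)}_\chi}{\sqrt{Z_0}}\to E_\chi(y).\label{limB}
\end{gather}
Also $H/Z_0\to e^yH_\infty(\nu)$ locally uniformly, where $H_\infty(\nu)$ is positive definite.
\end{lem}

\begin{proof}
Put $\log(p/Z)=y_0u$. The prime number theorem gives the limits \eqref{limG} and the limit for $H$, with
\[
H_\infty(\nu)=\int_0^\infty\begin{pmatrix}1&-\nu u\\-\nu u&\nu^2u^2\end{pmatrix}\frac{e^{-\nu u}}{1+u}\,du .
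\]
In a small complex neighborhood of a given $(y,\nu)$, each $r_p$ has either small argument or modulus at most $\frac12$. So the left sides of \eqref{limG} are holomorphic and uniformly bounded there. By Vitali's theorem, their derivatives also converge.

For \eqref{limB}, consider for $\ell\geq0$ the sum
\[
R(\ell)=\sum_{\log p\leq\ell}\frac{\chi(p)\log p}{\sqrt p}(\ell-\log p).
\]
The series $\sum\chi(p)p^{-s}\log p$ differs from $-\frac{L'}L(s,\chi)+\frac{\zeta'}\zeta(2s)$ by a function which is holomorphic and bounded for $\Re(s)\geq0.35$. Its residue at $s=\frac12$ is $-(m_\chi+\frac12)$. Apply Perron's formula with the kernel $e^{(s-1/2)\ell}(s-\frac12)^{-2}$, and move the contour to $\Re(s)=0.35$. This gives, for some constants $c_1$ and $c_2$,
\begin{equation}\label{explicit}
R(\ell)=-\Big(m_\chi+\frac12\Big)\frac{\ell^2}2+c_1\ell+c_2+\sum_{\gamma\neq0}\frac{e^{i\gamma\ell}}{\gamma^2}+O(e^{-\ell/7}).
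\end{equation}
Fix a smooth function $\varpi$ which is $0$ for $\ell\leq\frac12$ and $1$ for $\ell\geq\log2$. Put
\[
g(\ell)=\varpi(\ell)\frac{e^{\ell/2}}\ell\arctan\big((Ze^{-\ell})^\sigma\big).
\]
This function and its derivatives decay exponentially, while $R$ and $R'$ grow polynomially. Two partial summations therefore give $B_\chi=\int g''R$. Take $B^{(0)}=-\frac12\int g$. Then \eqref{explicit} shows that
\[
B^{(1)}_\chi=\sum_{\gamma\neq0}\frac1{\gamma^2}\int g''(\ell)e^{i\gamma\ell}\,d\ell+O(Z_0^{5/14}),
\]
where we used $g''(\ell)\ll\min(e^{\ell/2},\sqrt{Z_0})$.

Let $g_0(u)=y_0Z_0^{-1/2}g(y_0+u)$. For $u\leq0$, this function and its first two derivatives are $O((1+|u|)e^{u/2})$. For $u\geq0$,
\[
g_0(u)=\frac{e^{\sigma y}e^{-\nu u/(2y_0)}}{1+u/y_0}+O(e^{-u}),
\]
and the first two derivatives of the error are also $O(e^{-u})$. Integrating gives the limit for $B^{(0)}$. The second derivative of the displayed main term has $L^1$ norm $O(1/y_0)$ on $[0,\infty)$. So by dominated convergence, $g_0''$ tends in $L^1(\mathbb R)$ to $g_\infty''$, where $g_\infty(u)=e^{u/2}\arctan e^{(y-u)/2}$. For $0<\Re(s)<\frac12$ we have
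\[
\int_{-\infty}^\infty e^{su}\arctan e^{(y-u)/2}\,du=\frac{\pi e^{sy}}{2s\cos\pi s}.
\]
Integrating by parts twice and letting $s\to\rho$, we obtain
\[
\int_{-\infty}^\infty g_\infty''(u)e^{i\gamma u}\,du=-\frac{\gamma^2\pi e^{\rho y}}{2\rho\cos\pi\rho}.
\]
As $\sum\gamma^{-2}<\infty$, this proves the limit for $B_\chi^{(1)}$. All these bounds hold uniformly in small complex neighborhoods of $(y,\nu)$, so Vitali's theorem again gives convergence of the derivatives.
\end{proof}

The function $\nu J(\nu)=\int_0^\infty e^{-u}(1+u/\nu)^{-1}du$ has positive derivative and increases from $0$ to $1$. Hence the limit map
\[
(y,\nu)\mapsto\big(e^yJ(\nu),\,e^y/\nu\big)
\]
in \eqref{limG} is a diffeomorphism onto $\{(G_1,G_2):0<G_1<G_2\}$. Suppose that $k$ and $x$ depend smoothly on a parameter in a compact interval, and that $(k/Z_0,\log x/(Z_0y_0))$ converges in $C^1$ to a curve in this region. By the inverse function theorem and the uniqueness in Lemma \ref{lem-saddle}, the solution of \eqref{saddle} then converges in $C^1$ to the preimage of that curve.

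\begin{lem}\label{lem-indep}
Let $n_\chi$ be integers, not all zero, indexed by the real non-principal characters. Then $\sum n_\chi E_\chi$ is not constant.
\end{lem}

\begin{proof}
If it is constant, then $e^{-y/2}\sum n_\chi E_\chi'(y)$ is an absolutely convergent trigonometric series which vanishes identically. Hence $\sum n_\chi\operatorname{ord}_{s=1/2+i\gamma}L(s,\chi)=0$ for every $\gamma\neq0$.

Let $\chi^*$ be the primitive character inducing $\chi$. By Hadamard's factorization, $(L'/L)'(s,\chi^*)=-\sum(s-\varrho)^{-2}$, where $\varrho$ runs over all zeros, including the trivial ones. In
\[
\sum_\chi n_\chi(L'/L)'(2+it,\chi^*)
\]
only the real zeros remain, so this function tends to $0$ as $t\to\infty$. It is an absolutely convergent Dirichlet series, so all its coefficients vanish. Thus $\sum n_\chi\chi(p)=0$ for every $p\nmid q$. This contradicts Dirichlet's theorem and the linear independence of characters.
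\end{proof}

\subsection{Proof of Theorem \ref{thm-density}}
Write $\log x=U\log X$. Normalized logarithmic measure on $[1,X]$ becomes Lebesgue measure on $0\leq U\leq1$. It suffices to find the limiting proportion on $[U_0,1]$ for each fixed $U_0>0$, along some subsequence of any given sequence $X\to\infty$. Take $Z_0=\log X/\log\log X$.

Let $k_*=c\log x/\log\log x$. Then $(k_*/Z_0,\log x/(Z_0y_0))\to(cU,U)$ in $C^1[U_0,1]$. So the saddle point for $(x,k_*)$ satisfies
\[
(y,\nu)\to(\log(\nu_cU),\nu_c)\quad\text{in }C^1[U_0,1],\qquad\text{where }\nu_cJ(\nu_c)=c .
\]
Replacing $k_*$ by $k=\lfloor k_*\rfloor$ moves $(y,\nu)$ by $O(1/Z_0)$, and hence moves $B_\chi$ by $o(1)$. We may therefore evaluate $B_\chi$ at the saddle point for $k_*$, which makes it a smooth function of $U$.

We claim that the angles $\Theta_\chi=B_\chi-k\pi/2$ become independent and uniformly distributed modulo $2\pi$. By Weyl's criterion, we must show that
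\begin{equation}\label{weyl}
\int_{U_0}^1\exp\Big(i\sum_\chi n_\chi B_\chi\Big)(-i)^{k\sum n_\chi}\,dU\to0
\end{equation}
for all integers $n_\chi$, not all zero.

Suppose that $4\nmid\sum n_\chi$. The second factor in \eqref{weyl} is then a periodic function of $k_*$ with mean zero. Since $dk_*/dU\asymp Z_0$ and $d^2k_*/dU^2\ll Z_0$, its integral over any subinterval is $O(1/Z_0)$. The first factor has derivative $O(\sqrt{Z_0})$. Integration by parts gives \eqref{weyl}.

Suppose that $4\mid\sum n_\chi$, so that the second factor is $1$. Put $N=\sqrt{Z_0}$ if $\sum n_\chi(2m_\chi+1)\neq0$, and $N=\sqrt{Z_0}/y_0$ otherwise. By \eqref{limB}, the function $\Psi_X=N^{-1}\sum n_\chi B_\chi$ converges in $C^1[U_0,1]$ to a real analytic function $\Psi$. In the first case $\Psi$ is a non-zero multiple of $\sqrt U$. In the second it is $\sum n_\chi E_\chi(\log(\nu_cU))$, which is not constant by Lemma \ref{lem-indep}. So $\Psi'$ has finitely many zeros in $[U_0,1]$. On a closed interval avoiding them, take $\Psi_X$ as the variable of integration. The Jacobians converge uniformly, so $\int e^{iN\Psi_X}dU\to0$ by the Riemann--Lebesgue lemma. This proves \eqref{weyl} and the claim.

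We turn to the amplitudes. Direct differentiation gives
\[
\beta_\chi=\big(\sigma^{-1}\partial_yB_\chi,\ 2\nu\,\partial_\nu B_\chi\big)\tr .
\]
By \eqref{limB}, $\beta_\chi/\sqrt{Z_0}$ tends to $(2m_\chi+1)e^{y/2}$ times a vector depending only on $\nu$. Since $H/Z_0\to e^yH_\infty(\nu)$, we get
\[
\tfrac14\beta_\chi\tr H^{-1}\beta_\chi\to(2m_\chi+1)^2d
\]
uniformly in $U$, for some $d=d(c)\geq0$. Theorem \ref{thm-main} and \eqref{orth} now give
\[
\frac{\phi(q)\pi_k^*(x;q,a;w)-S_k(x,\chi_0)}{A(0)}=\sum_{\chi\neq\chi_0\ {\rm real}}\chi(a)e^{(2m_\chi+1)^2d}\cos\Theta_\chi+o(1).
\]
So the left sides converge jointly in distribution to the variables $X_a$.

For $i\neq j$ some real character separates $a_i$ from $a_j$, so $\mathbb P(X_{a_i}=X_{a_j})=0$. Hence the density exists and has the stated value. Finally, the real non-principal characters span the functions of mean zero on the group of reduced classes modulo squares. The coefficient vectors giving the required ordering therefore form a non-empty open cone. The vector $(\cos\theta_\chi)_\chi$ has a positive density near the origin, so the probability is positive. \qed

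\subsection{Proof of Theorem \ref{thm-sign}}
Take $Z_0=k$ and $\log x=Uk\log k$ with $2\leq U\leq3$. Then \eqref{range} holds with $\epsilon=\frac13$. The saddle point converges in $C^1$ to the curve given by $e^yJ(\nu)=1$ and $\nu J(\nu)=1/U$. Let $\chi$ be the quadratic character. By \eqref{limB} and the relation $v=\sqrt Z\,e^{(\eta\log Z)/2}$, we have in $C^1[2,3]$
\[
\frac{B_\chi}{\sqrt k}\to-\Big(m_\chi+\frac12\Big)\frac{J(\nu/2)}{\sqrt{J(\nu)}},\qquad
\frac{\widetilde B_\chi}{\sqrt k}\to-\Big(m_\chi+\frac12\Big)\frac{J(\nu/2)}{\sqrt{J(\nu)}}+e^{-\nu/2}\sqrt{J(\nu)} .
\]
These limits do not depend on the subsequence. They are analytic in $\nu\in(0,\infty)$. They are unbounded as $\nu\to0$, because $J(\nu)\sim\log(1/\nu)$ and $m_\chi+\frac12\notin\{0,1\}$. So each has non-zero derivative in $U$ on some closed subinterval of $(2,3)$. On that subinterval the corresponding cosine in Corollary \ref{cor-four}, with $j=0$, takes the values $1$ and $-1$ alternately at $\gg\sqrt k$ points. The values of $\log x$ at these points are $\gg\sqrt k$ apart.

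Use the second weight in \eqref{weights}, with $h=\exp(-k^{1/5})$. At each of these points, the Gaussian mean of the unweighted difference at $xe^{hu}$ has the prescribed sign and has modulus at least $(\log x)^{-O(1)}$. The range $|u|>\log x$ contributes $O(\exp(-\frac14\log^2x))$ to this mean, by the trivial bound. So the unweighted difference has the prescribed sign at some $x'$ with $|\log(x'/x)|\leq h\log x=o(1)$. The theorem follows. \qed

\section{A race with no logarithmic density}

In this section we prove Theorem \ref{thm-none}. The indicator function of $\mathcal A$ is $\frac12+\frac12\Re((1-i)i^{\omega(n)})$. Hence
\begin{equation}\label{indic}
\sum_{n\leq x,\ n\in\mathcal A}\chi(n)=\frac12\Re\big((1-i)V(x)\big)+O(1),\qquad V(x)=\sum_{n\leq x}\chi(n)i^{\omega(n)} .
\end{equation}
Put $\alpha=(1+i)/2$. Comparing Euler factors up to the terms in $p^{-2s}$, we find
\[
\widetilde F(s,i)=L(s,\chi)^iL(2s,\chi_0)^\alpha G(s),
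\]
where the Euler product $G$ converges absolutely for $\Re(s)\geq\frac25$. None of its factors vanishes at $s=\frac12$. Also $L(\frac12,\chi)>0$, since it is an alternating series with decreasing terms. So near $s=\frac12$, the function $\widetilde F(s,i)/s$ equals $(s-\frac12)^{-\alpha}$ times a holomorphic function whose value $C_0$ at $\frac12$ is not zero.

Define
\[
\mathcal E(y)=e^{-y/2}V(e^y)-\frac{C_0y^{\alpha-1}}{\Gamma(\alpha)},\qquad \Phi(s)=\frac{\widetilde F(s,i)}s-\frac{C_0}{(s-\frac12)^\alpha}.
\]
For $\Re(s)>1$ we have
\[
\int_0^\infty y\,\mathcal E(y)e^{-(s-1/2)y}\,dy=-\Phi'(s).
\]
We now bound $\Phi'(s)$ for $\Re(s)>\frac12$, writing $t=\Im(s)$. Near $s=\frac12$ it is $O(|s-\frac12|^{-1/2})$, and for $\Re(s)\geq2$ it is $O(1/|s|)$.

In the remaining region, note that $|L(s,\chi)^i|=\exp(-\arg L(s,\chi))$. The Riemann Hypothesis for $L(s,\chi)$ implies
\[
\arg L(s,\chi)\ll\frac{\log(|t|+4)}{\log\log(|t|+4)}\qquad\text{uniformly for }\Re(s)>\tfrac12
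\]
(see \cite[Section 13.2]{MV} and the exercises there). Also $\log L(2s,\chi_0)\ll\log\log(|t|+4)$ in this region. Hence $\widetilde F(s,i)\ll(|t|+1)^{1/4}$. Differentiating and using \eqref{logder}, we get
\[
\Phi'(s)\ll(|t|+1)^{-3/4}\Big(\log(|t|+2)+\sum_{|\gamma-t|\leq1}\frac1{|s-\rho|}\Big).
\]

Let $Y\geq2$. On any vertical line with $\Re(s)\geq\frac12+\frac1Y$ we have $\int|s-\rho|^{-2}dt\ll Y$. Since $\sum_\gamma(|\gamma|+1)^{-3/2}\log(|\gamma|+2)$ converges, the Cauchy--Schwarz inequality gives $\int|\Phi'(s)|^2dt\ll Y$ on all such lines. By the Paley--Wiener theorem and the uniqueness of Laplace transforms,
\[
\int_0^\infty y^2|\mathcal E(y)|^2e^{-2y/Y}\,dy\ll Y .
\]
So the set of $y\in[Y/2,Y]$ with $|\mathcal E(y)|>y^{-3/4}$ has measure $O(\sqrt Y)$. Together with \eqref{indic}, this proves the asymptotic formula, with $Ce^{i\vartheta}=(1-i)C_0/(2\Gamma(\alpha))$.

Thus, apart from a set of $y=\log x$ of density zero, a given class leads exactly when $y$ lies in a set of the form
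\[
\bigcup_{l\in\mathbb Z}\,\big(y_1e^{(4l-2)\pi},\ y_1e^{4l\pi}\big).
\]
The upper density of this set is attained at the right endpoints, where it equals
\[
\frac{1-e^{-2\pi}}{1-e^{-4\pi}}=\frac1{1+e^{-2\pi}}.
\]
The complement has the same form, so the lower density is $(1+e^{2\pi})^{-1}$. \qed

\end{document}
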